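# Gaudin models for the multivariate Racah and Wilson distributions, and the failure of bispectrality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iliev recently diagonalized the Gaudin operators of the multivariate Hahn distribution by explicit polynomials built from Heine–Stieltjes zeros. We extend his theorem to Tratnik's multivariate Racah and Wilson distributions, with explicit polynomials and norms. His theorem is a limit of ours. We also answer the bispectrality question that he left open. In dimension $d\ge2$, none of the Dirichlet, Hahn, Racah or Wilson Gaudin families is bispectral, for any admissible parameters. More precisely, multiplying any member of degree $n$ by a fixed nonconstant polynomial produces a number of terms of exact order $n^{d-1}$.

## 1. Known results and what is new

Fix $d\ge1$, positive numbers $\lambda_0,\dots,\lambda_d$ with sum $\Lambda$, and distinct reals $\alpha_0,\dots,\alpha_d$ in any order. In the notation of [I1], $\lambda_i=\kappa_i+1$. Put
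$$A(u)=\prod_{i=0}^d(u-\alpha_i),\qquad B(u)=A(u)\sum_{i=0}^d\frac{\lambda_i}{u-\alpha_i},\qquad E_n=n(n+\Lambda-1).$$

**Heine–Stieltjes polynomials** (see [I1, §3.2]). Let $\nu\in\mathbb N_0^d$ and $n=|\nu|$. There is a unique monic polynomial $p_\nu(u)=\prod_{j=1}^n(u-w_j)$ that has $\nu_k$ zeros in the $k$-th open gap between the $\alpha_i$ and satisfies
$$Ap_\nu''+Bp_\nu'=C_\nu p_\nu \tag{1}$$
for some polynomial $C_\nu$. Its zeros are simple, and $C_\nu=E_nu^{d-1}+\text{lower terms}$.

**The Dirichlet case** [I1, Theorems 3.2 and 5.3]. Write $Y_k=y_k+\dots+y_d$. Let $\mathbb E_D$ be expectation for the probability density proportional to $\prod_i y_i^{\lambda_i-1}$ on the simplex $Y_0=1$. Let $\mathcal V_n$ be its space of orthogonal polynomials of degree $n$. Set
$$L_{ij}=y_iy_j(\partial_i-\partial_j)^2+(\lambda_iy_j-\lambda_jy_i)(\partial_i-\partial_j),\qquad G_i=\sum_{j\ne i}\frac{L_{ij}}{\alpha_i-\alpha_j}.$$
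The operator $\sum_{i<j}L_{ij}$ acts on $\mathcal V_n$ as $-E_n$. With $v_{jk}=(\alpha_k-\alpha_0)/(w_j-\alpha_k)$, the polynomials
$$P_\nu=\prod_{j=1}^n\Big(1+\sum_{k=1}^dv_{jk}y_k\Big)=\prod_{j=1}^n\Big((w_j-\alpha_0)\sum_{i=0}^d\frac{y_i}{w_j-\alpha_i}\Big),\qquad |\nu|=n, \tag{2}$$
form an orthogonal basis of $\mathcal V_n$. They satisfy
$$G_iP_\nu=\mu_i(\nu)P_\nu,\qquad \mu_i(\nu)=-\lambda_i\sum_{j=1}^n\frac1{\alpha_i-w_j},$$
and the vectors $\mu(\nu)$ are distinct. These polynomials are a form of the generalized sphero-conal harmonics of [V].

**Previous work.** The main theorem of [I1], Theorem 4.4, is the analogue of this statement for the Hahn distribution. To my knowledge it is the most general result of its kind. Difference operators for the Racah distribution were constructed in [GI, I3, DV], where their Jucys–Murphy subalgebras are diagonalized. A Bethe ansatz for the one-variable Heun–Racah operator is given in [BCCV].

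The Jucys–Murphy families are bispectral [GI], and so is the Gaudin family of the multinomial distribution [I2]. For the Hahn and Dirichlet Gaudin families, [I1, §2.2.2] poses the spectral properties in $\nu$ as "a challenging new problem". The closest negative result I know is the non-orthogonality of sequences of one-variable Stieltjes polynomials [BM].

**What is new.**

- Theorem 1 extends the main theorem of [I1] to the Racah and Wilson distributions, which have one more parameter, and gives the norms. The main tool is an explicit transform from the Dirichlet case. The determinant in the norm is the known Richardson–Gaudin determinant.
- Theorem 2 and Corollary 3 answer the bispectrality question negatively, for all parameters and with a bound of optimal order.

## 2. Statements

**The Racah distribution** ([T], [GI, (3.8)]). Let $N\ge1$ be an integer and let $\beta>-1$. Put $\beta_k=\beta+\lambda_0+\dots+\lambda_{k-1}$. The variables are integers
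$$0=s_0\le s_1\le\dots\le s_d\le s_{d+1}=N,\qquad x_k=s_{k+1}-s_k.$$
The probability of $s$ is proportional to
$$\prod_{k=0}^d\frac{(\lambda_k)_{x_k}}{x_k!}\,\frac{(\beta_{k+1}+2s_{k+1})\,\Gamma(\beta_{k+1}+s_k+s_{k+1})}{\Gamma(\beta_k+1+s_k+s_{k+1})}, \tag{3}$$
where $t\Gamma(t)$ is read as $\Gamma(t+1)$. Polynomials and their degrees are taken in the variables $\xi_k=s_k(s_k+\beta_k)$, $1\le k\le d$.

**The Wilson distribution** [T]. Choose $a,b,c,c'>0$ with $a+b=\lambda_0$ and $c+c'=\lambda_d$. The density on $(0,\infty)^d$ is proportional to
$$\left|\frac{\Gamma(a+\mathrm iz_1)\Gamma(b+\mathrm iz_1)\Gamma(c+\mathrm iz_d)\Gamma(c'+\mathrm iz_d)\prod_{k=1}^{d-1}\prod_\pm\Gamma(\frac{\lambda_k}2+\mathrm iz_{k+1}\pm\mathrm iz_k)}{\prod_{k=1}^d\Gamma(2\mathrm iz_k)}\right|^2. \tag{4}$$
Put $c_k=c+\frac12(\lambda_k+\dots+\lambda_{d-1})$, and define $c_k'$ from $c'$ in the same way. In the Wilson case all formulas below are read with
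$$\beta=a-b,\qquad N=-a-c_1,\qquad s_k=-\tfrac12\beta_k+\mathrm iz_k. \tag{5}$$
Polynomials in the $\xi_k$ then become polynomials in the $z_k^2$. In both cases $\mathbb E$ denotes expectation.

**The operators.** Geronimo and Iliev [GI, (3.4)] give an explicit difference operator $\mathcal L_d(s;\beta_0,\dots,\beta_{d+1};N)$ with shifts in $\{-1,0,1\}^d$. Its coefficients are rational, and their denominators are products of the factors $2s_k+\beta_k$ and $2s_k+\beta_k\pm1$. It acts on the Racah orthogonal polynomials of degree $n$ as $-n(n+\beta_{d+1}-\beta_0-1)$ [GI, Proposition 2.4 and Lemma 3.5]. If a denominator vanishes on the lattice, we take this spectral property as the definition.

For $i<j$, let $\mathcal K_{ij}$ be this operator with $s_i$ and $s_{j+1}$ frozen:
$$\mathcal K_{ij}=\mathcal L_{j-i}(s_{i+1}-s_i,\dots,s_j-s_i;\ \beta_i+2s_i,\dots,\beta_{j+1}+2s_i;\ s_{j+1}-s_i).$$
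Put $\mathcal K_{ij}=0$ for $i\ge j$. Following [DV], up to signs and additive constants, define
$$\mathcal L_{ij}=\mathcal L_{ji}=\mathcal K_{ij}-\mathcal K_{i+1,j}-\mathcal K_{i,j-1}+\mathcal K_{i+1,j-1}\quad(i<j),\qquad \mathcal G_i=\sum_{j\neq i}\frac{\mathcal L_{ij}}{\alpha_i-\alpha_j}.$$

**The polynomials.** For $m\in\mathbb N_0^d$ put $M_k=m_k+\dots+m_d$, $M_{d+1}=0$, and
$$\phi_m=\prod_{k=1}^d\ \prod_{j=M_{k+1}}^{M_k-1}\frac{(N-j-s_k)(N-j+s_k+\beta_k)}{(N-j)(N-j+\beta)}. \tag{6}$$
For a map $\epsilon:\{1,\dots,n\}\to\{0,\dots,d\}$, let $m_k(\epsilon)=\#\epsilon^{-1}(k)$ for $1\le k\le d$. Define
$$R_\nu=\sum_\epsilon\phi_{m(\epsilon)}\prod_{j:\ \epsilon(j)\ne0}\big(v_{j,\epsilon(j)}-v_{j,\epsilon(j)-1}\big). \tag{7}$$
Finally, let $H_\nu$ be the $n\times n$ matrix with entries
$$(H_\nu)_{jj}=\sum_{i=0}^d\frac{\lambda_i}{(w_j-\alpha_i)^2}+\sum_{l\ne j}\frac2{(w_j-w_l)^2},\qquad (H_\nu)_{jl}=-\frac2{(w_j-w_l)^2}\quad(j\ne l).$$

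**Theorem 1.** *Consider the Racah distribution with $0\le n\le N$, or the Wilson distribution with any $n\ge0$.*

(a) *The $R_\nu$ with $|\nu|=n$ form an orthogonal basis of the space of orthogonal polynomials of degree $n$.*

(b) *We have $\mathcal G_iR_\nu=\mu_i(\nu)R_\nu$ for $0\le i\le d$. The joint spectrum is simple.*

(c) *The norms are*
$$\mathbb E[R_\nu^2]=\gamma_n\,\frac{p_\nu(\alpha_0)^2\det H_\nu}{(\Lambda)_{2n}},\qquad \gamma_n=\frac{(N+\Lambda)_n(N+\Lambda+\beta)_n}{(-N)_n(-N-\beta)_n}.$$

(d) *As $\beta\to\infty$, the Racah distribution, the operators $\mathcal L_{ij}$ and the polynomials $R_\nu$ converge to the Hahn distribution, operators and polynomials of [I1, Theorem 4.4]. In particular, (c) gives the norms of those polynomials, with $\gamma_n$ replaced by $(-1)^n(N+\Lambda)_n/(-N)_n$.*

In the next two statements, $\Phi_\nu$ is any one of the Dirichlet, Hahn, Racah and Wilson Gaudin families.

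**Theorem 2.** *Let $d\ge2$, let $f$ be any polynomial of degree $r\ge1$, and let $|\nu|=n\ge r$. In the Hahn and Racah cases assume $n+r\le N$. In the expansion $f\Phi_\nu=\sum_{\nu'}c_{\nu'}\Phi_{\nu'}$, at least*
$$\binom{\lfloor\frac{n-r}{2d-3}\rfloor+d}{d-1}$$
*of the coefficients with $|\nu'|=n+r$ are nonzero.*

By orthogonality, the whole expansion has at most $(2r+1)\binom{n+r+d-1}{d-1}$ terms. So the order $n^{d-1}$ is exact.

For $d=2$ and $r=1$, the theorem says that at most one of the $n+2$ top coefficients vanishes. This is sharp, since one coefficient can be cancelled by the choice of $f$. I do not claim that the constant is optimal for $d\ge3$.

**Corollary 3.** *Let $d\ge2$. Suppose a nonconstant function $f$ and numbers $c_\delta(\nu)$ satisfy*
$$\sum_{\delta\in\mathbb Z^d,\ \|\delta\|_1\le\rho}c_\delta(\nu)\,\Phi_{\nu+\delta}=f\,\Phi_\nu\qquad\text{for all }\nu,$$
*where $\rho<\infty$ and terms outside the index set are omitted. In the Dirichlet and Wilson cases this is impossible. In the Hahn and Racah cases it forces $\rho>N/(4d^2)$.*

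Theorem 2 only counts terms. Therefore no renormalization or relabelling of the basis can restore bispectrality.

## 3. A transform from Dirichlet to Racah

Use $Y_1,\dots,Y_d$ as coordinates on the simplex, and define a linear map by
$$\mathcal R(Y_1^{m_1}\cdots Y_d^{m_d})=\phi_m.$$
In the Racah case its domain is the space of polynomials of degree at most $N$.

Since $v_{j0}=0$, we have $\sum_kv_{jk}y_k=\sum_k(v_{jk}-v_{j,k-1})Y_k$. Expanding (2) therefore gives
$$R_\nu=\mathcal RP_\nu. \tag{8}$$
The numerator in (6) equals $(N-j)(N-j+\beta_k)-\xi_k$. Hence
$$\phi_m=\frac{(-1)^{|m|}}{(-N)_{|m|}(-N-\beta)_{|m|}}\,\xi^m+\text{terms of lower degree}. \tag{9}$$

**Proposition 4.** *In the Racah case, for $P\in\mathcal V_n$ and $Q\in\mathcal V_{n'}$ with $n,n'\le N$,*
$$\mathbb E[\mathcal RP\cdot\mathcal RQ]=\gamma_n\,\mathbb E_D[PQ], \tag{10}$$
$$\mathcal L_{ij}\,\mathcal RP=\mathcal R\,L_{ij}P. \tag{11}$$

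The proof uses the known idea that Racah polynomials connect Jacobi bases on a simplex with one more vertex [Du, IX].

*Proof.* **Step 1: the larger simplex.** Regard $y_0,\dots,y_d$ as independent coordinates. Let $\mathbf E$ be expectation for the density proportional to $(1-Y_0)^\beta\prod_i y_i^{\lambda_i-1}$ on $\{y_i\ge0,\ Y_0\le1\}$. Let $\mathcal U_N$ be its space of orthogonal polynomials of degree $N$.

Put $S_k=1-Y_k$ and $S_{d+1}=1$. The ratios $t_k=S_k/S_{k+1}$, $0\le k\le d$, are independent, with laws $\mathrm{Beta}(\beta_k+1,\lambda_k)$.

For $a,b>0$ define the Jacobi polynomial
$$j_l^{a,b}(t)=\frac{(-1)^l}{l!}\,t^{1-a}(1-t)^{1-b}\frac{d^l}{dt^l}\big[t^{a+l-1}(1-t)^{b+l-1}\big].$$
Its leading coefficient is $(a+b+l-1)_l/l!$. For $a+c>0$, integration by parts gives
$$\int_0^1t^c\,j_l^{a,b}(t)\,t^{a-1}(1-t)^{b-1}dt=\binom cl\,\mathrm B(a+c,b+l). \tag{12}$$

For $x\in\mathbb N_0^{d+1}$ with partial sums $s_k=x_0+\dots+x_{k-1}$, put
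$$J_x=\prod_{k=0}^dS_{k+1}^{x_k}\,j_{x_k}^{\beta_k+1+2s_k,\ \lambda_k}(t_k)=\prod_{k=0}^dt_k^{s_k}\,j_{x_k}^{\beta_k+1+2s_k,\ \lambda_k}(t_k). \tag{13}$$
The first form shows that $J_x$ is a polynomial of degree at most $|x|$. The second shows that the $J_x$ are orthogonal: integrate over $t_k$ for the first $k$ at which two indices differ. By counting dimensions, the $J_x$ with $|x|=N$ form an orthogonal basis of $\mathcal U_N$.

**Step 2: an integral formula for $\mathcal R$.** For $\deg P\le N$, let $P^{[N]}$ be the homogeneous polynomial of degree $N$ in $y_0,\dots,y_d$ that equals $P$ on $Y_0=1$. We claim that
$$(\mathcal RP)(s)=\frac{\mathbf E[J_xP^{[N]}]}{\mathbf E[J_xY_0^N]},\qquad |x|=N. \tag{14}$$

It suffices to take $P^{[N]}=\prod_{k=0}^dY_k^{m_k}$, where $m_0=N-M_1$. Modulo lower degrees, this polynomial equals
$$(-1)^N\prod_kS_k^{m_k}=(-1)^N\prod_kt_k^{N-M_{k+1}}.$$
By (12), up to a nonzero constant independent of $x$ and $m$, the numerator of (14) is
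$$\prod_{k=0}^d\binom{N-s_k-M_{k+1}}{x_k}\,\mathrm B(\beta_k+1+N+s_k-M_{k+1},\ \lambda_k+x_k).$$

Suppose first that $s_k+M_k>N$ for some $k\in\{1,\dots,d\}$. For the smallest such $k$, the binomial with index $k-1$ vanishes. For the largest such $k$, we have $M_{k+1}\le N-s_k<M_k$, so $\phi_m(s)=0$. Both sides of (14) are then zero.

Otherwise, the product of the binomials is
$$\frac{(N-M_1)!}{\prod_kx_k!}\prod_{k=1}^d\frac{(N-s_k-M_{k+1})!}{(N-s_k-M_k)!},$$
and the product of the beta functions is
$$\frac{\Gamma(\beta+1+N-M_1)\prod_k\Gamma(\lambda_k+x_k)}{\Gamma(\beta_{d+1}+1+2N)}\prod_{k=1}^d\frac{\Gamma(\beta_k+1+N+s_k-M_{k+1})}{\Gamma(\beta_k+1+N+s_k-M_k)}.$$
Dividing by the case $m_1=\dots=m_d=0$ gives exactly (6). This proves (14), and also shows that
$$\mathbf E[J_xY_0^N]=\text{const}\cdot\prod_k\frac{(\lambda_k)_{x_k}}{x_k!}\neq0. \tag{15}$$

**Step 3: proof of (10).** Formula (12) with $c=l$, together with the leading coefficient of $j_l^{a,b}$, gives
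$$\mathbf E[J_x^2]=\text{const}\cdot\prod_k\frac{(\beta_{k+1}+s_k+s_{k+1})_{x_k}}{x_k!}\,\frac{\Gamma(\beta_k+1+s_k+s_{k+1})\,\Gamma(\lambda_k+x_k)}{\Gamma(\beta_{k+1}+1+2s_{k+1})}.$$
By (15), $\mathbf E[J_xY_0^N]^2/\mathbf E[J_x^2]$ is proportional to the weight (3). Let $\pi$ be the orthogonal projection onto $\mathcal U_N$. Parseval's identity and (14) give
$$\mathbb E[\mathcal RP\cdot\mathcal RQ]=\frac{\mathbf E[\pi P^{[N]}\cdot\pi Q^{[N]}]}{\mathbf E[(\pi Y_0^N)^2]}. \tag{16}$$

Write $y=Y_0\eta$. Then $\eta$ has the original Dirichlet law, and it is independent of $Y_0\sim\mathrm{Beta}(\Lambda,\beta+1)$. Let $\hat\jmath$ be the monic multiple of $j_{N-n}^{\Lambda+2n,\ \beta+1}$. For $P\in\mathcal V_n$ we have
$$\pi P^{[N]}=Y_0^n\,\hat\jmath(Y_0)\,P(\eta).$$
Indeed, the right side is a polynomial with top-degree part $P^{[N]}$. It is orthogonal to every homogeneous polynomial of degree $l<N$: integrate over $\eta$ if $l<n$, and over $Y_0$ if $l\ge n$.

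So the numerator of (16) is $h_n\mathbb E_D[PQ]$, where by (12)
$$h_n=\frac{(N-n)!\ \mathrm B(\Lambda+N+n,\ \beta+1+N-n)}{(\Lambda+\beta+N+n)_{N-n}\ \mathrm B(\Lambda,\beta+1)}.$$
Since $h_n/h_0=\gamma_n$, this proves (10).

All the $\gamma_n$ are positive, so $\mathcal R$ is injective as a map to functions on the lattice. It is bijective by counting dimensions. By (9) and (10), $\mathcal R\mathcal V_n$ is the space of Racah orthogonal polynomials of degree $n$.

**Step 4: proof of (11).** Put $K_{ij}=\sum_{i\le k<l\le j}L_{kl}$. By inclusion–exclusion, it suffices to prove $\mathcal K_{ij}\mathcal R=\mathcal RK_{ij}$. This holds for $(i,j)=(0,d)$, because both sides equal $-E_n\mathcal R$ on $\mathcal V_n$.

If $w$ is the density of $\mathbf E$, then $L_{kl}=w^{-1}(\partial_k-\partial_l)\,y_ky_lw\,(\partial_k-\partial_l)$. So $L_{kl}$ is symmetric for $\mathbf E$ and preserves $\mathcal U_N$. It also commutes with multiplication by $Y_0$.

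Put $\hat J_x=J_x\prod_kx_k!/(\lambda_k)_{x_k}$. By (14) and (15), $(\mathcal RP)(s)=\text{const}\cdot\mathbf E[\hat J_xP^{[N]}]$. An element of $\mathcal U_N$ orthogonal to all $P^{[N]}$ is zero. Hence $\mathcal K_{ij}\mathcal R=\mathcal RK_{ij}$ is equivalent to
$$K_{ij}\hat J_x=\mathcal K_{ij}\hat J_x, \tag{17}$$
where $K_{ij}$ acts on $y$ and $\mathcal K_{ij}$ acts on the index.

Consider the first product in (13). Its factors numbered outside $i,\dots,j$ involve only those $S_k$ and $s_k$ with $k\le i$ or $k>j$. Both operators in (17) treat these quantities as constants.

The factors numbered $i,\dots,j$ multiply to $S_{j+1}^{s_{j+1}-s_i}$ times the polynomial $J_{(x_i,\dots,x_j)}$ of a smaller system. That system has variables $y_i/S_{j+1},\dots,y_j/S_{j+1}$ and parameters $\lambda_i,\dots,\lambda_j$, with $\beta$ replaced by $\beta_i+2s_i$. The normalization in $\hat J_x$ factors in the same way, and $K_{ij}$ is invariant under a common scaling of the variables. So (17) is the case $(0,d)$ for the smaller system, which we have already proved. ∎

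## 4. The Wilson case

**Proposition 5.** *Identities (10) and (11) hold for the Wilson distribution, in all degrees.*

*Proof.* Fix the $\lambda_i$, $P$ and $Q$. Both sides of (11) are rational functions of $(s,N,\beta)$. They agree when $\beta>1$, $N$ is a large integer and $s$ is a lattice point. This set is Zariski dense, so they agree identically. Under (5),
$$(-N)_l(-N-\beta)_l=(a+c_1)_l(b+c_1)_l\ne0,$$
so the substitution is legitimate. This proves (11).

By (9), $\mathcal R$ is invertible whenever these Pochhammer symbols are nonzero. Put $\mathcal E=\mathbb E_D\circ\mathcal R^{-1}$. On each fixed polynomial in $\xi$, its value is a polynomial in $(N,\beta)$.

In the Racah case, (10) with $Q=1$ shows that $\mathcal E=\mathbb E$ in degrees at most $N$. Hence
$$\mathcal E(\mathcal RP\cdot\mathcal RQ)=\gamma_n\mathbb E_D[PQ]$$
for all integers $N\ge n+n'$ and all $\beta>-1$. It therefore holds identically in $(N,\beta)$.

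It remains to show that $\mathcal E$ is expectation for (4), that is, $\mathbb E[\phi_m]=\mathbb E_D[Y^m]$. Under (5) we have $-N-\beta_k/2=c_k$, so
$$\phi_m=\frac{\prod_{k=1}^d|(c_k+M_{k+1}+\mathrm iz_k)_{m_k}|^2}{(a+c_1)_{M_1}(b+c_1)_{M_1}}.$$

We use Wilson's integral [W]. If $e_1,\dots,e_4$ have positive real parts and the nonreal ones occur in conjugate pairs, then
$$\int_0^\infty\left|\frac{\prod_{l}\Gamma(e_l+\mathrm iz)}{\Gamma(2\mathrm iz)}\right|^2dz=2\pi\,\frac{\prod_{l<l'}\Gamma(e_l+e_{l'})}{\Gamma(e_1+e_2+e_3+e_4)}.$$

Put $\Lambda_k=\lambda_k+\dots+\lambda_d$, so that $c_k+c_k'=\Lambda_k$ for $k\ge1$. Integrate $\phi_m$ against (4) in the order $z_d,\dots,z_1$. By induction, for $k\geq2$ the $z_k$-integral is Wilson's integral with parameters $c_k+M_k$, $c_k'$ and $\frac12\lambda_{k-1}\pm\mathrm iz_{k-1}$. Up to a constant independent of $m$, it equals
$$\frac{\Gamma(\Lambda_k+M_k)}{\Gamma(\Lambda_{k-1}+M_k)}\,\big|\Gamma(c_{k-1}+M_k+\mathrm iz_{k-1})\,\Gamma(c'_{k-1}+\mathrm iz_{k-1})\big|^2.$$
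The next factor of $\phi_m$ changes $M_k$ to $M_{k-1}$ inside the absolute value, which continues the induction.

For $k=1$ the last two parameters are $a$ and $b$. The squared absolute value is then replaced by a constant times $\Gamma(a+c_1+M_1)\Gamma(b+c_1+M_1)$, which cancels the denominator of $\phi_m$. Dividing by the case $m=0$, we get
$$\mathbb E[\phi_m]=\prod_{k=1}^d\frac{(\Lambda_k)_{M_k}}{(\Lambda_{k-1})_{M_k}}.$$
This equals $\mathbb E_D[Y^m]$. Indeed, $Y^m=\prod_k(Y_k/Y_{k-1})^{M_k}$, and these ratios are independent with laws $\mathrm{Beta}(\Lambda_k,\lambda_{k-1})$. ∎

## 5. Proof of Theorem 1

Parts (a) and (b) follow from (8)–(11) and the Dirichlet case.

**Part (c).** We use the Richardson–Gaudin formula, proved in [S1, Theorem 2] for arbitrary complex highest weights. For highest weights $-\lambda_i$ it reads as follows. Give $\mathbb R[y_0,\dots,y_d]$ the inner product
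$$(y^m,y^{m'})=\delta_{mm'}\prod_im_i!\,(\lambda_i)_{m_i}.$$
If the $w_j$ are the zeros of $p_\nu$, then $\prod_j\sum_iy_i/(w_j-\alpha_i)$ has squared norm $\det H_\nu$. By (2),
$$(P_\nu^{[n]},P_\nu^{[n]})=p_\nu(\alpha_0)^2\det H_\nu.$$

Now let the $y_i$ be independent with laws $\mathrm{Gamma}(\lambda_i)$. Then $Y_0\sim\mathrm{Gamma}(\Lambda)$ is independent of the Dirichlet vector $y/Y_0$. So $P_\nu^{[n]}$ has second moment $(\Lambda)_{2n}\mathbb E_D[P_\nu^2]$, and it is orthogonal to all polynomials of lower degree.

It is therefore unchanged if each of its monomials $y^m$ is replaced by the corresponding product of monic Laguerre polynomials. These products are orthogonal, with squared norms $\prod_i m_i!\,(\lambda_i)_{m_i}$. Hence
$$(\Lambda)_{2n}\,\mathbb E_D[P_\nu^2]=(P_\nu^{[n]},P_\nu^{[n]}),$$
and (10) gives (c).

**Part (d).** As $\beta\to\infty$, the second fraction in (3) is asymptotic to $\beta^{\lambda_k}$. So the distribution tends to the Hahn distribution, which is proportional to $\prod_k(\lambda_k)_{x_k}/x_k!$.

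Following [KM], let $(\mathcal BP)(x)$ be $\prod_kx_k!/N!$ times the coefficient of $y^x$ in $P^{[N]}$. Let $(I_1,\dots,I_N)$ be a uniformly random word with $x_i$ letters equal to $i$. If $P^{[N]}=\prod_{j=1}^N\sum_ie_{ji}y_i$, then $(\mathcal BP)(x)$ is the mean of $\prod_je_{j,I_j}$. Drawing the letters one at a time gives
$$\mathcal B(Y_d^{m_d}\cdots Y_1^{m_1})=\prod_{k=1}^d\prod_{j=M_{k+1}}^{M_k-1}\frac{N-j-s_k}{N-j},\qquad \mathcal B(y_1^{m_1}\cdots y_d^{m_d})=\frac{\prod_k(-x_k)_{m_k}}{(-N)_{|m|}}. \tag{18}$$
The first formula shows that $\mathcal R\to\mathcal B$. The second shows that $\mathcal BP_\nu$ is the polynomial in [I1, (4.14)].

Finally, $\mathcal L_{ij}=\mathcal RL_{ij}\mathcal R^{-1}\to\mathcal BL_{ij}\mathcal B^{-1}$. With $\mathbf e_i$ the unit vectors,
$$L_{ij}y^x=x_i(x_i-1+\lambda_i)y^{x-\mathbf e_i+\mathbf e_j}+x_j(x_j-1+\lambda_j)y^{x+\mathbf e_i-\mathbf e_j}-(2x_ix_j+\lambda_ix_j+\lambda_jx_i)y^x.$$
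So the limit operator sends $\varphi(x)$ to
$$(x_i+\lambda_i)x_j\,[\varphi(x+\mathbf e_i-\mathbf e_j)-\varphi(x)]+(x_j+\lambda_j)x_i\,[\varphi(x-\mathbf e_i+\mathbf e_j)-\varphi(x)].$$
This is the operator in [I1, (4.4)]. ∎

## 6. Proof of Theorem 2

Put $g=d-1$, $n'=n+r$ and $p=p_\nu$. A short expansion would give a differential operator of low order that annihilates the leading form of $f\Phi_\nu$. We apply that operator with $p$ replaced, in one variable, by the second solution of (1). The result will decay at infinity faster than its poles allow.

**Step 1: separation of variables.** By (9) and (18), the maps $\mathcal R$ and $\mathcal B$ preserve top-degree parts up to a nonzero factor depending only on the degree. Here $Y_k$ is identified with $\xi_k$ or $s_k$, respectively. The top-degree part of $P_\nu$ is the restriction of $P_\nu^{[n]}$ to the hyperplane $Y_0=0$. In all four cases we therefore get
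$$\hat f\,P_\nu^{[n]}=\text{const}\cdot\sum_{|\nu'|=n'}c_{\nu'}P_{\nu'}^{[n']}\qquad\text{on }Y_0=0,$$
where $\hat f$ is a nonzero form of degree $r$ on this hyperplane and the constant is nonzero.

We use the classical separating coordinates (cf. [S2, V]), restricted to the hyperplane:
$$y_i=\frac{\prod_{k=1}^g(\alpha_i-u_k)}{A'(\alpha_i)},\qquad\text{so that}\qquad\sum_i\frac{y_i}{w-\alpha_i}=\frac{\prod_{k=1}^g(w-u_k)}{A(w)}.$$
The map $y\mapsto A(w)\sum_iy_i/(w-\alpha_i)$ identifies the complex hyperplane with the polynomials of degree at most $g$. Our points correspond to the monic polynomials of degree $g$. So $\hat f$ becomes a nonzero polynomial $F(u_1,\dots,u_g)$, whose degree $e$ in $u_1$ satisfies $0\le e\le r$. By (2),
$$F\prod_{k=1}^gp(u_k)=\sum_{|\nu'|=n'}\tilde c_{\nu'}\prod_{k=1}^gp_{\nu'}(u_k), \tag{19}$$
where $\tilde c_{\nu'}$ is a nonzero multiple of $c_{\nu'}$.

**Step 2: an annihilating operator.** From now on $\partial_k=\partial/\partial u_k$. Put
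$$\ell_k(\zeta)=\prod_{l\ne k}\frac{\zeta-u_l}{u_k-u_l},\qquad T(\zeta)=\sum_{i=0}^{g-1}T_i\zeta^i=\sum_{k=1}^g\ell_k(\zeta)\big(A(u_k)\partial_k^2+B(u_k)\partial_k-E_{n'}u_k^g\big).$$
For $|\nu'|=n'$, the polynomial $C_{\nu'}(\zeta)-E_{n'}\zeta^g$ has degree less than $g$. By (1) and Lagrange interpolation, it is the eigenvalue of $T(\zeta)$ on $\prod_kp_{\nu'}(u_k)$. So each term on the right of (19) is a joint eigenfunction of $T_0,\dots,T_{g-1}$.

Put $q_0=1+\lfloor(n-r)/(2g-1)\rfloor$, and note that $q_0\le n$. Suppose the theorem fails. Then (19) has fewer than $\binom{q_0+g}{g}$ nonzero terms. This binomial is the dimension of the space of polynomials of degree at most $q_0$ in $g$ variables. Hence some nonzero polynomial $Q$, of degree $q\le q_0$, vanishes at all the joint eigenvalues that occur.

Order the factors in each monomial of $Q$ in any fixed way, and write $Q(T)=Q(T_0,\dots,T_{g-1})$. Then
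$$Q(T)\Big(F\prod_{k=1}^gp(u_k)\Big)=0. \tag{20}$$
In particular $q\ge1$.

**Step 3: poles.** Write $u=u_1$ and $\mathbb K=\mathbb C(u_2,\dots,u_g)$. Let $D=A\partial_u^2+B\partial_u$ and $C=C_\nu$. Let $\psi(u)$ be any solution of $D\psi=C\psi$, possibly a formal series, and put $\chi=A\psi'$. For $Z\in\mathbb K(u)$, direct differentiation gives
$$D(Z\psi)=(DZ+CZ)\psi+2Z'\chi,$$
$$D(Z\chi)=\big(DZ+2(A'-B)Z'+(A''-B'+C)Z\big)\chi+\big(2ACZ'+(AC)'Z\big)\psi.$$
Thus $T(\zeta)$ acts on the coefficient pair $(Z_0,Z_1)$ of $Z_0\psi+Z_1\chi$ as
$$\sum_k\ell_k(\zeta)\big(A(u_k)\partial_k^2+\mathsf M_k\big).$$
Each $\mathsf M_k$ is a matrix differential operator of order at most one, with polynomial coefficients independent of $\psi$. Consequently
$$Q(T)\Big(F\,\psi(u)\prod_{k\ge2}p(u_k)\Big)=Z_0\psi+Z_1A\psi', \tag{21}$$
where $Z_0,Z_1\in\mathbb K(u)$ do not depend on $\psi$.

*The finite poles of $Z_0$ and $Z_1$ lie among $u=u_2,\dots,u_g$, and have order at most $2q-1$.*

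The location of the poles is clear. To bound the order, fix $l\ge2$. Only $\ell_1$ and $\ell_l$ have a pole at $u=u_l$, and it is simple. The starting pair is polynomial, so the first application of a $T_i$ gives order at most $1$. For later applications write
$$\ell_1A(u_1)\partial_1^2+\ell_lA(u_l)\partial_l^2=\big(\ell_1A(u_1)+\ell_lA(u_l)\big)\partial_1^2+\ell_lA(u_l)(\partial_l-\partial_1)(\partial_l+\partial_1).$$
The first bracket on the right is symmetric in $u_1,u_l$ and has at most a simple pole on $u_1=u_l$, so it has no pole there. The derivatives $\partial_l+\partial_1$, and $\partial_k$ for $k\ne1,l$, do not increase the order. The terms $\ell_k\mathsf M_k$ increase it by at most $2$. So each further application increases the order by at most $2$, which proves the assertion.

Now take $\psi=p$. By (20), $Z_0p+Z_1Ap'=0$. The zeros of $p$ are simple, and $Ap'$ does not vanish at them. So $Z_1$ vanishes at each zero of $p$. Hence $h=Z_1/p$ obeys the same bound on its poles, and $Z_0=-Ap'h$. Identity (21) becomes
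$$Q(T)\Big(F\,\psi(u)\prod_{k\ge2}p(u_k)\Big)=h\cdot A\,(p\psi'-p'\psi). \tag{22}$$
Write $\deg h$ for the order of growth of $h$ at $u=\infty$. If $h\ne0$, the pole bound gives
$$\deg h\ge-(g-1)(2q-1). \tag{23}$$

**Step 4: growth at infinity.** Put $\theta=1-\Lambda-n$, and note that $\theta<n$. For any exponent $b$,
$$(D-C)u^b=(b-n)(b-\theta)u^{b+g}+\text{lower powers}.$$
The leading coefficient is nonzero for $b=\theta-1,\theta-2,\dots$. So there is a formal solution $\psi=u^\theta(1+O(u^{-1}))$. We evaluate both sides of (22) on this solution, in the space $u^\theta\,\mathbb K((u^{-1}))$.

Write $\prod_{l\ge2}(\zeta-u_l)=\sum_{i=0}^{g-1}\omega_i\zeta^i$. As $u\to\infty$,
$$\ell_1=u^{1-g}\big(1+O(u^{-1})\big)\sum_i\omega_i\zeta^i,\qquad \ell_l=O(1)\quad(l\ge2).$$
Therefore, for $X\in\mathbb K$,
$$T_i\big[u^b\big(X+O(u^{-1})\big)\big]=u^{b+1}\big(\omega_i\,(b-n')(b+n'+\Lambda-1)\,X+O(u^{-1})\big).$$
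The function to which $Q(T)$ is applied in (22) has leading term $Xu^{\theta+e}$ with $X\ne0$. Let $Q_q$ be the top homogeneous part of $Q$. Since $\theta+n'+\Lambda-1=r$, the left side of (22) is
$$u^{\theta+e+q}\Big(X\,Q_q(\omega_0,\dots,\omega_{g-1})\prod_{j=0}^{q-1}(\theta+e+j-n')(r+e+j)+O(u^{-1})\Big).$$
The leading coefficient is nonzero, for three reasons:

- $Q_q(\omega)\ne0$, because $Q_q$ is a nonzero form, $\omega_{g-1}=1$, and the other $\omega_i$ are algebraically independent.
- $r+e+j>0$.
- $\theta+e+j-n'\le-\Lambda-n<0$, because $e\le r$ and $j\le n-1$.

Hence $h\ne0$. On the right side of (22),
$$A(p\psi'-p'\psi)=(\theta-n)\,u^{\theta+n+g+1}\big(1+O(u^{-1})\big).$$
Comparing exponents gives $\deg h=e+q-n-g-1$. With (23), this yields
$$(2g-1)(q-1)\ge n+1-e>n-r.$$
But $q\le q_0$ means that $(2g-1)(q-1)\le n-r$. This contradiction proves Theorem 2. ∎

**Proof of Corollary 3.** Taking $\nu=0$ shows that $f$ is a polynomial of degree $r$ with $1\le r\le\rho$. At most $(2\rho+1)^g$ of the shifts $\delta$ have coordinate sum $r$. So for every $n$ allowed in Theorem 2,
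$$(2\rho+1)^g\ge\binom{q_0+g}g\ge\Big(1+\frac{q_0}g\Big)^g,\qquad\text{and hence}\qquad 2\rho g\ge q_0>\frac{n-r}{2g-1}.$$
In the Dirichlet and Wilson cases this fails for large $n$.

In the Hahn and Racah cases the claim is trivial if $N\le2\rho$. Otherwise take $n=N-r$, which gives
$$N<2\rho\big(1+g(2g-1)\big)\le4d^2\rho.\qquad∎$$
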